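\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\numberwithin{equation}{section}

\usepackage{amsmath,amssymb}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Legendre's formula and $A$-hypergeometric series]{Legendre's formula and the integrality of $A$-hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short elementary proof of a theorem of Adolphson and Sperber on the $p$-integrality of families of $A$-hypergeometric series.  The proof computes the valuation of every coefficient exactly.  This leads to a condition for integrality that is necessary as well as sufficient.
\end{abstract}
\maketitle

\section{Introduction}

The oldest way to show that a hypergeometric coefficient is $p$-integral is to count, for each $k$, the multiples of $p^k$ in its numerator and denominator.  For a factorial this count is Legendre's formula, and for a ratio of factorials it gives the criterion of Landau \cite{L}.  Christol \cite{C} carried it over to Pochhammer symbols with rational arguments, using a map introduced by Dwork \cite{D}.  Delaygue, Rivoal, and Roques \cite[Section~5.3]{DRR} rewrote Christol's formula in terms of the floor function, and Adamczewski, Bell, Delaygue, and Jouhet \cite{ABDJ} gave a $q$-analogue that allows negative subscripts.

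Adolphson and Sperber connected integrality with the lattice points interior to a cone \cite{AS1,AS3}.  In \cite{AS3} they treated a single $A$-hypergeometric series, by means of sums of $p$-adic digits.  Their arithmetic applications call for the integrality of a whole family of series, one for each point of a shifted lattice in the relative interior of a face of the cone.  They established this for factorial ratios in \cite{AS2} and for rational parameters in \cite[Theorem~2.21]{AS4}.  The latter proof, which occupies Sections 3--11 of \cite{AS4}, modifies a generating series by means of the Artin-Hasse exponential, computes the action of the Dwork-Frobenius operator on the result, and ends with an induction.  We know of no other proof in the literature.

We show here that the classical count is enough to prove \cite[Theorem~2.21]{AS4} in full.  Take a monomial in one of the series, divide its exponent vector by~$p^k$, and round down to the appropriate translate of ${\mathbb Z}^N$.  The result is the exponent vector of a monomial in some series of the family.  The net number of multiples of $p^k$ in the original coefficient is then a difference of two weights, and the hypothesis of the theorem says that this difference is nonnegative.

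Neither ingredient is new in itself.  Lemma~\ref{count} is Christol's formula for subscripts of either sign.  Lemma~\ref{cone} rests on a property of cones that is also used in \cite[Lemma~2.8 and Theorem~10.5]{AS4}, and differences of weights like those in our formula~\eqref{formula} occur as exponents in the recursion \cite[Equation~(11.7)]{AS4}.  Our contribution is the observation that the rounding in Christol's formula stays inside the family, so that no $p$-adic analysis is required.  We do not recover the Frobenius identities \cite[Theorems~9.13 and~10.5]{AS4}, which have an interest apart from integrality.

Section~2 sets up the series and states the theorem (Theorem~\ref{main}), together with a sharpening that has a converse (Theorem~\ref{sharp}).  The whole proof of Theorem~\ref{main} consists of the two lemmas of Section~3 and the paragraph that forms Section~4.  Section~5 proves Theorem~\ref{sharp}, and Section~6 treats classical hypergeometric series.

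No result from the papers cited above is used in the proofs.  Dirichlet's theorem on primes in arithmetic progressions is needed once, in Section~5.

{\bf Notation.}  For $z\in{\mathbb Q}$ and $l\in{\mathbb Z}$ put
\[ [z]_l = \begin{cases} \big((z+1)(z+2)\cdots(z+l)\big)^{-1} & \text{if $l\geq 0$,} \\ (z+l+1)(z+l+2)\cdots z & \text{if $l\leq 0$,} \end{cases} \]
whenever no division by zero occurs.  For $l=0$ both products are empty and equal~$1$.  For vectors we write $[z]_l=\prod_j[z_j]_{l_j}$ and $\Lambda^z=\prod_j\Lambda_j^{z_j}$.  Inequalities between vectors and the floor of a vector are taken coordinatewise.  The $p$-adic valuation on ${\mathbb Q}$ is $\ord_p$, and we call $z$ {\it divisible by $p^k$\/} if $\ord_p z\geq k$.

\section{Statement of results}

Let $A=\{{\bf a}_j\}_{j=1}^N$ be a list of vectors in ${\mathbb Z}^n$, and suppose there is a linear form $w$, the {\it weight}, with $w({\bf a}_j)=1$ for every $j$.  For $x\in{\mathbb R}^N$ we abbreviate $\sum_j x_j{\bf a}_j$ to $Ax$, so that $w(Ax)=\sum_j x_j$.  Write ${\mathbb Z}A$ for the group and $C(A)$ for the real cone generated by $A$.

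Fix $v\in{\mathbb Q}^N$ with all coordinates in $[-1,0]$, and put $\beta=Av$.  Let $\sigma$ be the closed face of $-C(A)$ whose relative interior $\sigma^\circ$ contains $\beta$.  Fix also coprime positive integers $D$ and $h$ with $Dv\in{\mathbb Z}^N$.

For $i\geq 0$ define $v^{(i)}\in{\mathbb Q}^N$ as follows.  If $v_j\in\{0,-1\}$, then $v^{(i)}_j=v_j$.  Otherwise $v^{(i)}_j$ is the element of $(-1,0)$ congruent to $h^iv_j$ modulo ${\mathbb Z}$.  This sequence is periodic because $h$ is a unit modulo $D$.  Let $a\geq 1$ be a period, and extend the sequence periodically to all $i\in{\mathbb Z}$.  If $p\equiv h\pmod D$ is a prime, then $p\nmid D$, so every $v^{(i)}$ is $p$-integral, and
\begin{equation}\label{cong}
p^kv^{(i-k)}\equiv v^{(i)}\pmod{{\mathbb Z}^N}\quad\text{for all $i\in{\mathbb Z}$ and $k\geq 0$.}
\end{equation}

Put $\beta^{(i)}=Av^{(i)}$ and ${\mathcal M}^{(i)}=(\beta^{(i)}+{\mathbb Z}A)\cap\sigma^\circ$, and let
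\[ E=\{l\in{\mathbb Z}^N\mid \text{$l_j\geq 0$ when $v_j=0$, and $l_j\leq 0$ when $v_j=-1$}\}. \]
For $l\in E$ none of the factors in the definition of $[v^{(i)}]_l$ vanishes, so $[v^{(i)}]_l$ is a nonzero rational number.  To each $u\in{\mathcal M}^{(i)}$ we attach the formal series
\begin{equation}\label{series}
F^{(i)}_u(\Lambda)=\sum_{\substack{l\in E\\ A(v^{(i)}+l)=u}}[v^{(i)}]_l\,\Lambda^{v^{(i)}+l}.
\end{equation}
The hypothesis of the theorem is the inequality
\begin{equation}\label{max}
w(u)\leq w(\beta^{(i)})\quad\text{for all $u\in{\mathcal M}^{(i)}$.}
\end{equation}
When it holds, $F^{(i)}_u$ formally solves the $A$-hypergeometric system with parameter~$u$ \cite[Corollary~2.16]{AS4}.  We shall not need this fact.

\begin{theorem}[Adolphson-Sperber]\label{main}
Assume \eqref{max} for $0\leq i<a$, and let $p\equiv h\pmod D$ be a prime.  Then the coefficients of $F^{(i)}_u(\Lambda)$ are $p$-integral for every $i$ and every $u\in{\mathcal M}^{(i)}$.
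\end{theorem}

{\bf Remark.}  This is \cite[Theorem~2.21]{AS4}, with the data introduced in a different order.  There one starts from a coset $Q+{\mathbb Z}A$ and a face $\sigma$, takes $\beta$ of greatest weight in $(Q+{\mathbb Z}A)\cap\sigma^\circ$, and writes $\beta=Av$ with $v$ rational and $v\leq 0$.  Such a $v$ lies in $[-1,0]^N$.  Indeed, if $v_j<-1$, then $\beta+{\bf a}_j$ is a combination with negative coefficients of the same vectors as $\beta$, so it lies in $\sigma^\circ$, and its weight is greater.  Our $v^{(i)}$ are those of \cite{AS4}, and $h^iQ+{\mathbb Z}A=\beta^{(i)}+{\mathbb Z}A$ for $i\geq 0$, so the sets ${\mathcal M}^{(i)}$ and the series agree as well.

The proof uses the inequality in \eqref{max} only at points where the series is nonzero.  Weakened in this way, the hypothesis becomes necessary.

\begin{theorem}\label{sharp}
The following are equivalent. \\
{\bf (a).} For every $i$ and every $u\in{\mathcal M}^{(i)}$ with $F^{(i)}_u\neq 0$, one has $w(u)\leq w(\beta^{(i)})$. \\
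{\bf (b).} For every prime $p\equiv h\pmod D$, all the series $F^{(i)}_u$ $(i\in{\mathbb Z}$, $u\in{\mathcal M}^{(i)})$ have $p$-integral coefficients. \\
{\bf (c).} There are infinitely many primes $p\equiv h\pmod D$ for which all these series have $p$-integral coefficients.
\end{theorem}

When $v\in\{0,-1\}^N$ one may take $D=1$, and the implication (a)$\Rightarrow$(b) gives the main theorem of \cite{AS2}.

\section{Rounding down}

We first show that decreasing the coordinates of a vector keeps its image in $\sigma^\circ$, as long as the coordinates where $v$ vanishes remain nonnegative.

\begin{lemma}\label{cone}
Let $x,y\in{\mathbb R}^N$ satisfy $y\leq x$, and suppose that $y_j\geq 0$ whenever $v_j=0$.  If $Ax\in\sigma^\circ$, then $Ay\in\sigma^\circ$.
\end{lemma}

\begin{proof}
Let $J=\{j\mid -{\bf a}_j\notin\sigma\}$.  Since $\sigma$ is a face, there is a linear form $\lambda$ that vanishes on $\sigma$ and has $\lambda({\bf a}_j)>0$ for $j\in J$.  From $\lambda(Av)=0$ and $v\leq 0$ we get $v_j=0$ for $j\in J$.  Thus $x_j\geq y_j\geq 0$ for $j\in J$, and $\lambda(Ax)=0$ forces $x_j=y_j=0$ for these $j$.  Hence
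\[ Ay=Ax+\sum_{j\notin J}(x_j-y_j)(-{\bf a}_j)\in\sigma^\circ+\sigma. \]
Finally $\sigma^\circ+\sigma\subseteq\sigma^\circ$, because a face of $\sigma$ containing the sum of two points of $\sigma$ contains both of them.
\end{proof}

Now let $p\equiv h\pmod D$ be a prime, let $i\in{\mathbb Z}$, and let $l\in E$.  For $k\geq 1$ put
\begin{equation}\label{round}
m(k)=\big\lfloor p^{-k}(v^{(i)}+l)-v^{(i-k)}\big\rfloor\in{\mathbb Z}^N.
\end{equation}
In other words, $v^{(i-k)}+m(k)$ is the result of rounding $p^{-k}(v^{(i)}+l)$ down to $v^{(i-k)}+{\mathbb Z}^N$.

\begin{lemma}\label{count}
The vectors $m(k)$ lie in $E$, they vanish for large $k$, and
\[ \ord_p\,[v^{(i)}]_l=-\sum_{k\geq 1}\sum_{j=1}^N m_j(k). \]
\end{lemma}

\begin{proof}
Fix $j$ and $k$, and write $q=p^k$, $z=v^{(i)}_j$, $y=v^{(i-k)}_j$, and $m=m_j(k)$.  By~\eqref{cong} we have $z+{\mathbb Z}=qy+{\mathbb Z}$.  Since $y$ is $p$-integral, the elements of $z+{\mathbb Z}$ divisible by $q$ are therefore the numbers $q(y+t)$ with $t\in{\mathbb Z}$.  We have
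\begin{equation}\label{between}
qy\leq z<q(y+1)\quad\text{and}\quad q(y+m)\leq z+l_j<q(y+m+1).
\end{equation}
The second pair of inequalities is the definition of $m$.  The first pair is clear if $y=z\in\{0,-1\}$.  In the remaining case it holds because $qy<0<q(y+1)$ and $z$ is the largest negative element of $z+{\mathbb Z}$.

If $l_j\geq 0$, then \eqref{between} shows that $m\geq 0$ and that exactly $m$ of the factors $z+1,\dots,z+l_j$ of $1/[z]_{l_j}$ are divisible by $q$, namely the $q(y+t)$ with $0<t\leq m$.  If $l_j\leq 0$, it shows that $m\leq 0$ and that exactly $-m$ of the factors $z+l_j+1,\dots,z$ of $[z]_{l_j}$ are divisible by $q$, namely those with $m<t\leq 0$.  Since $l\in E$, these signs give $m(k)\in E$.

Each factor $f$ is nonzero and $p$-integral, so it is counted for exactly $\ord_p f$ values of $k$.  Hence $m_j(k)=0$ for large $k$, and $\ord_p\,[z]_{l_j}=-\sum_{k\geq 1}m_j(k)$ in both cases.  Now sum over $j$.
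\end{proof}

\section{Proof of Theorem \ref{main}}

Let $u\in{\mathcal M}^{(i)}$ and let $[v^{(i)}]_l$ be a coefficient of $F^{(i)}_u$, so that $l\in E$ and $A(v^{(i)}+l)=u$.  For $k\geq 1$ take
\[ x=p^{-k}(v^{(i)}+l),\qquad y=v^{(i-k)}+m(k),\qquad u_k=Ay. \]
Then $Ax=p^{-k}u\in\sigma^\circ$, and $y\leq x$ by \eqref{round}.  If $v_j=0$, then $y_j=m_j(k)\geq 0$ because $m(k)\in E$.  Lemma~\ref{cone} gives $u_k\in\sigma^\circ$.  As $u_k=\beta^{(i-k)}+Am(k)$, it follows that $u_k\in{\mathcal M}^{(i-k)}$ and that $w(u_k)=w(\beta^{(i-k)})+\sum_j m_j(k)$.  Lemma~\ref{count} now reads
\begin{equation}\label{formula}
\ord_p\,[v^{(i)}]_l=\sum_{k\geq 1}\big(w(\beta^{(i-k)})-w(u_k)\big).
\end{equation}
By periodicity, \eqref{max} holds for every index in ${\mathbb Z}$.  So each term of this sum is nonnegative, and $[v^{(i)}]_l$ is $p$-integral. \qed

\section{Proof of Theorem \ref{sharp}}

Formula \eqref{formula} was obtained without any hypothesis on weights.  Moreover $F^{(i-k)}_{u_k}\neq 0$, since $m(k)\in E$ indexes one of its terms.  Thus (a) implies (b).  Dirichlet's theorem shows that (b) implies (c).

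Suppose that (a) fails.  Then there are $i$ and $l\in E$ such that $u=A(v^{(i)}+l)$ lies in ${\mathcal M}^{(i)}$ and $\sum_j l_j=w(u)-w(\beta^{(i)})>0$.  Let $p\equiv h\pmod D$ be a prime.  By~\eqref{cong} we may define $l'\in{\mathbb Z}^N$ by
\[ v^{(i+1)}+l'=p(v^{(i)}+l). \]
We have $l'_j=pl_j\geq 0$ if $v_j=0$, and $l'_j=pl_j+1-p\leq 0$ if $v_j=-1$.  So $l'\in E$, the point $pu$ lies in ${\mathcal M}^{(i+1)}$, and $[v^{(i+1)}]_{l'}$ is a coefficient of $F^{(i+1)}_{pu}$.  If $m(1),m(2),\dots$ is the sequence \eqref{round} for $(i,l)$, then the sequence for $(i+1,l')$ is $l,m(1),m(2),\dots$.  By Lemma~\ref{count},
\[ \ord_p\,[v^{(i+1)}]_{l'}=\ord_p\,[v^{(i)}]_l-\sum_{j=1}^N l_j. \]
The nonzero rational number $[v^{(i)}]_l$ does not depend on $p$, so the right-hand side is negative for all but finitely many $p$.  Hence (c) fails. \qed

{\bf Remark.}  Condition \eqref{max} itself is not necessary for integrality.  Take $A=\{(1,0),(1,1),(1,2)\}$ and $v=(-1,-1,-1)$.  Up to sign, every coefficient in \eqref{series} is a product of factorials.  However, $(-1,-1)\in{\mathcal M}^{(0)}$ has weight $-1$, while $w(\beta)=-3$.

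\section{Examples}

We finish by deducing the criterion of \cite[Section~12]{AS4} for classical series.  The choice of $A$ and the comparison with a step function are taken from there.

Let $C_1,\dots,C_n$ be nonzero linear forms in $s=(s_1,\dots,s_r)$, with integer coefficients, such that
\begin{equation}\label{balanced}
C_1(s)+\cdots+C_n(s)=s_1+\cdots+s_r.
\end{equation}
Let $\theta_1,\dots,\theta_n\in{\mathbb Q}\cap[0,1]$.  We require the coefficients of $C_j$ to be nonnegative if $\theta_j=1$ and nonpositive if $\theta_j=0$.  Let $A$ consist of the standard basis ${\bf a}_1,\dots,{\bf a}_n$ of ${\mathbb Z}^n$ and of vectors ${\bf a}_{n+1},\dots,{\bf a}_{n+r}$, where ${\bf a}_{n+k}$ lists the coefficients of $s_k$ in $C_1,\dots,C_n$.  By \eqref{balanced}, the weight $w$ is the sum of the coordinates.  Take $v=(-\theta_1,\dots,-\theta_n,0,\dots,0)$, choose $D$, $h$, and $a$ as in Section~2, and put $\theta^{(i)}_j=-v^{(i)}_j$.

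The terms of $F^{(i)}_{\beta^{(i)}}$ are indexed by $l=(-C_1(s),\dots,-C_n(s),s_1,\dots,s_r)$ with $s\in{\mathbb Z}_{\geq 0}^r$.  The Pochhammer symbol satisfies $(\theta)_c=(-1)^c[-\theta]_{-c}$, so up to sign this series has the same coefficients as
\begin{equation}\label{classical}
\sum_{s\in{\mathbb Z}_{\geq 0}^r}(\theta^{(i)}_1)_{C_1(s)}\cdots(\theta^{(i)}_n)_{C_n(s)}\frac{t_1^{s_1}\cdots t_r^{s_r}}{s_1!\cdots s_r!}.
\end{equation}
For $x\in{\mathbb R}^r$ put $\rho_i(x)=\sum_{j=1}^n\lfloor 1-\theta^{(i)}_j+C_j(x)\rfloor$.

\begin{corollary}[{\cite[Theorem~12.15]{AS4}}]
Assume that $\rho_i\geq 0$ on $[0,1)^r$ for $0\leq i<a$, and let $p\equiv h\pmod D$ be a prime.  Then all the series $F^{(i)}_u$ with $u\in{\mathcal M}^{(i)}$ have $p$-integral coefficients.  In particular, so do the series \eqref{classical}.
\end{corollary}

\begin{proof}
If $\theta^{(i)}_j=0$, then $C_j(1,\dots,1)<0$.  So for small $\epsilon>0$ every coefficient in
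\[ -\beta^{(i)}=\sum_{j=1}^n\big(\theta^{(i)}_j-\epsilon C_j(1,\dots,1)\big){\bf a}_j+\epsilon\sum_{k=1}^r{\bf a}_{n+k} \]
is positive.  Hence $\sigma=-C(A)$ and $\beta^{(i)}\in{\mathcal M}^{(i)}$.

Let $u\in{\mathcal M}^{(i)}$ and write $u=\beta^{(i)}-b$ with $b\in{\mathbb Z}^n$.  For small $\epsilon>0$ the point $-u-\epsilon(1,\dots,1)$ is a nonnegative combination of $A$.  Let $x\in{\mathbb R}_{\geq 0}^r$ be the vector of coefficients of ${\bf a}_{n+1},\dots,{\bf a}_{n+r}$ in such a combination.  Then $\theta^{(i)}_j+b_j>C_j(x)$, so $b_j\geq\lfloor 1-\theta^{(i)}_j+C_j(x)\rfloor$ for every $j$.  Summing over $j$ and using \eqref{balanced} gives
\[ w(\beta^{(i)})-w(u)=\sum_{j=1}^n b_j\geq\rho_i(x)=\rho_i(x-\lfloor x\rfloor)+\sum_{k=1}^r\lfloor x_k\rfloor\geq 0. \]
Thus \eqref{max} holds and Theorem~\ref{main} applies.
\end{proof}

To illustrate \eqref{formula}, take Horn's series $G_1$, for which $C_1=s_1+s_2$, $C_2=s_2-s_1$, and $C_3=s_1-s_2$.  Let all $\theta_j$ equal $\frac12$, so that $v^{(i)}=v$ for all $i$ and $w(\beta)=-\frac32$.  The term of $F^{(0)}_\beta$ with $s=(5,0)$ has exponent $v+l=(-\frac{11}2,\frac92,-\frac{11}2,5,0)$.  Let $p=3$.  Dividing by $3$ and by $9$ and rounding down gives
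\[ \big(-\tfrac52,\tfrac32,-\tfrac52,1,0\big)\quad\text{and}\quad\big(-\tfrac32,\tfrac12,-\tfrac32,0,0\big), \]
and every higher power of $3$ gives $v$.  So $w(u_1)=w(u_2)=-\frac52$, and $u_k=\beta$ for $k\geq 3$.  Formula~\eqref{formula} yields $\ord_3\,[v]_l=2$, in agreement with the value $[v]_l=63/256$.

\end{document}
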